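\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem*{theorema}{Main Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\cR}{\overline{R}}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Homological growth rates without symbolic dynamics]
{Homological growth rates for hyperbolic surfaces without symbolic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jaerisch and Takahasi on the dimension spectrum of homological growth rates of geodesics on hyperbolic surfaces. We read word length as a number of separating geodesics, and study the generalized Poincar\'e series through a transfer operator built from a partition of unity. No Markov partition, induced map or entropy theory is needed.
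\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely generated non-elementary Fuchsian group acting on the Poincar\'e disc $(\mathbb D,d)$. The size of $g\in G$ can be measured by its displacement $d(g)=d(0,g0)$ or by its word length. Jaerisch and Takahasi \cite{JT} determined the Hausdorff dimension of the set of directions in which the ratio of the two has a given limit. The purpose of this paper is to prove their theorem by more elementary means.

Fix an open, convex and locally finite fundamental domain $R$ with $0\in R$, and call the sets $gR$, $g\in G$, {\it tiles}. Let $G_R$ be the set of side-pairings of $R$, and let $|g|$ be the word length with respect to $G_R$. The domain $R$ has {\it even corners} if the union $N\subset\mathbb D$ of the boundaries of the tiles is a union of complete geodesics \cite{BowSer79,Ser86}.

We write $\mathscr R$ for the set of oriented complete geodesics that meet $R$. A geodesic $\gamma\in\mathscr R$, pushed slightly to the right at each vertex it hits, visits tiles $R,g_0R,g_0g_1R,\ldots$ with $g_i\in G_R$ on its way to its endpoint $\gamma^+$. This defines its {\it cutting sequence} $g_0,g_1,\ldots$ and its {\it homological growth rates} $t_n(\gamma)/n$, where
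\[t_n(\gamma)=d(g_0\cdots g_{n-1}).\]
Let $\Lambda$ be the limit set and $\Lambda_c$ the conical limit set of $G$. The cutting sequence is infinite when $\gamma^+\in\Lambda_c$ (Lemma~\ref{cut}). For $\alpha\ge0$ put
\[\mathscr H(\alpha)=\Bigl\{\gamma^+\colon\gamma\in\mathscr R,\ \gamma^+\in\Lambda_c,\ \lim_{n\to\infty}\frac{t_n(\gamma)}n=\alpha\Bigr\},\qquad b(\alpha)=\dim_{\rm H}\mathscr H(\alpha),\]
and let
\[\alpha_+=\sup_{\gamma\in\mathscr R,\,\gamma^+\in\Lambda_c}\limsup_{n\to\infty}\frac{t_n(\gamma)}n,\qquad
\alpha_-=\inf_{\gamma\in\mathscr R,\,\gamma^+\in\Lambda_c}\liminf_{n\to\infty}\frac{t_n(\gamma)}n.\]

The spectrum $b$ is governed by the generalized Poincar\'e series
\[Z(\beta,t)=\sum_{g\in G}w_{\beta,t}(g),\qquad w_{\beta,t}(g)=\exp(-\beta d(g)-t|g|).\]
The {\it pressure function} and its conjugate are
\[P(\beta)=\inf\{t\in\mathbb R\colon Z(\beta,t)<\infty\},\qquad P^*(-\alpha)=\inf_{\beta\in\mathbb R}\{\alpha\beta+P(\beta)\},\]
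and the {\it freezing point} is $\beta_+=\sup\{\beta\colon P(\beta)>-\alpha_-\beta\}$. Finally, let $\delta_G=\dim_{\rm H}\Lambda$.

\begin{theorema}
Assume that $R$ has even corners.
\begin{itemize}
\item[(a)] The set of $\alpha$ with $\mathscr H(\alpha)\ne\emptyset$ is $[\alpha_-,\alpha_+]$, and $\alpha_-<\alpha_+$. The function $b$ is continuous on this interval and analytic in its interior, and
\[b(\alpha)=\frac{P^*(-\alpha)}{\alpha}\quad\text{for }\alpha\in[\alpha_-,\alpha_+]\setminus\{0\}.\]
There is $\alpha_G\in[\alpha_-,\alpha_+)$ with $b(\alpha_G)=\delta_G$ such that $b$ increases strictly on $[\alpha_-,\alpha_G]$ and decreases strictly on $[\alpha_G,\alpha_+]$. We have $b'(\alpha)\to-\infty$ as $\alpha\nearrow\alpha_+$. In the absence of parabolic elements, $0<\alpha_-<\alpha_G$ and $b'(\alpha)\to+\infty$ as $\alpha\searrow\alpha_-$. In their presence, $\alpha_-=\alpha_G=0$.
\item[(b)] The function $P$ is convex and $C^1$ on $\mathbb R$. On $(-\infty,\beta_+)$ it is analytic with $P''>0$. In the absence of parabolic elements, $\beta_+=+\infty$. In their presence, $\beta_+=\delta_G$ and $P=0$ on $[\delta_G,+\infty)$.
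\end{itemize}
\end{theorema}

This contains the Main Theorem of \cite{JT}. There $R$ is assumed to be admissible, which adds to even corners a condition on the number of sides and on quadrilaterals. We do not need that condition.

The case of essentially free Kleinian groups was treated earlier by Kesseb\"ohmer and Stratmann \cite{KesStr04}. To allow relations in $G$, the proof in \cite{JT} compares cutting sequences with orbits of the Bowen--Series map \cite{BowSer79,Ser86}. It then builds a finite Markov partition and a uniformly expanding induced map. Finally it applies the thermodynamic formalism for countable Markov shifts \cite{MauUrb03} and a multifractal theorem for non-uniformly expanding maps \cite{JaeTak20}. None of these steps or results is used below.

If $G$ has no parabolic element, the graph of $P$ is a Manhattan curve in the sense of Cantrell and Tanaka \cite{CT21}. They proved, for all hyperbolic groups, that such curves are $C^1$, and that their Legendre transforms give a dimension spectrum in the interior of its domain. Analyticity results based on Cannon's coding are in \cite{CT22,Can22}. These works require the two metrics to be quasi-isometric, which fails for $d(g)$ and $|g|$ when there is a cusp. The regularity theorems of Kao \cite{Kao} and of Reyes and Wang \cite{RW26} allow cusps, but they compare geometric lengths with one another and not with word length.

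\subsection*{Method of proof and structure of the paper}
In Section~\ref{sec-walls} we note that $|g|$ is the number of geodesics in $N$ which separate $0$ from $g0$. This way of counting is familiar from Coxeter groups; for surfaces compare \cite[Theorem~3.1]{Ser86} and \cite{Erl}. It makes word length almost additive along hyperbolic geodesics, even when there are cusps.

In Section~\ref{sec-level} we estimate $b(\alpha)$ by the part of the Poincar\'e series where $d(g)/|g|$ is close to $\alpha$. We use the construction of Bishop and Jones \cite{BJ97} with slowly varying blocks, a common device in multifractal analysis (see e.g.\ \cite{Fen03}). One argument covers all $\alpha$, including the endpoints.

Section~\ref{sec-op} contains the main simplification. The Bowen--Series map selects one generator wherever several are available, and its discontinuities then call for a Markov partition. We average over the available generators by a partition of unity. The resulting operator $\LL_\beta$ has the terms of the Poincar\'e series as the values of its iterates at $0$. As in Ruelle's estimate for expanding maps \cite{Rue89}, its essential spectral radius is at most $\ee^{P(\beta+1)}$. This is smaller than $\ee^{P(\beta)}$ for every $\beta<\beta_+$, so no inducing is needed.

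In Section~\ref{sec-freeze} we show that $P'(\delta_G)=0$ when there is a cusp. As in \cite{JT}, the underlying reason is that $\sum_k k^{1-2\delta_G}$ diverges. We exploit this through a differential inequality for $Z$, in the manner of percolation theory \cite{AN84}. The Main Theorem then follows by convex analysis.

Apart from textbook geometry of Fuchsian groups and Hausdorff dimension, we quote two general theorems on linear operators. They are stated where they are used.

\subsection*{Notation}
Closures and open sets refer to the closed disc $\cD$, and $[x,y]$ is the closed geodesic arc joining $x,y\in\cD$. The symbols $\diam$ and $\dist$ are Euclidean, while ``within $r$ of'' refers to $d$. We write $A\ll B$ if $A\le CB$ with a constant $C$ depending only on data fixed beforehand, and $A\asymp B$ if also $B\ll A$.

\section{Walls and word length}\label{sec-walls}

In Section~\ref{background} we list the classical facts that we need. In Section~\ref{counting} we express word length in terms of separating geodesics. In Section~\ref{localization} we localize the series $Z$ near a limit point.

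\subsection{Background on Fuchsian groups}\label{background}
A point $\xi\in\mathbb S^1$ lies in $\Lambda_c$ if, for some $r$, infinitely many points of $G0$ are within $r$ of $[0,\xi]$. For the following facts see \cite{Bea83,Dal11}, and see \cite{Pat76,Sul79} for (G2).
\begin{itemize}
\item[(G1)] The domain $R$ has finitely many sides. The set $\Lambda$ is uncountable and lies in the closure of every $G$-orbit in $\cD$. There are two hyperbolic elements with no common fixed point.
\item[(G2)] The exponent of convergence of $\sum_g\ee^{-sd(g)}$ is $\delta_G$, and $0<\delta_G\le1$.
\item[(G3)] If $G$ has no parabolic element, then it is convex cocompact, and so $|g|\ll d(g)$ by the Milnor--\v Svarc lemma.
\item[(G4)] For a parabolic fixed point $v$, take upper half-plane coordinates in which its stabilizer is generated by $z\mapsto z+1$, and put $D_v(M)=\{\operatorname{Im}z>M\}$. For each $M\ge1$ these horodiscs are pairwise disjoint, and $G$ acts cocompactly on the part of the convex hull of $\Lambda$ outside their union.
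\end{itemize}
Each $g\in G$ has the form $gx=\kappa(x-a)/(1-\bar ax)$ with $|\kappa|=1$ and $a=g^{-1}0$. For $x,y\in\cD$ this gives
\begin{gather}
|gx-gy|^2=|g'(x)||g'(y)||x-y|^2,\qquad 1-|gx|^2=|g'(x)|(1-|x|^2),\label{mob1}\\
|g'(x)|\ge\ee^{-d(g)},\qquad |gx-g0|\,|x-g^{-1}0|\le|g'(0)|\le4\ee^{-d(g)}.\label{mob2}
\end{gather}

\subsection{Counting separating walls}\label{counting}
A {\it wall} is the closure of a complete geodesic contained in $N$. The two components of its complement in $\cD$ are called {\it half-planes}. Since the tiling is locally finite, each compact subset of $\mathbb D$ meets only finitely many walls.

For $e\in G_R$, the side shared by $R$ and $eR$ lies in a wall $W_e$, and no other wall separates these two tiles. Let $H_e$ be the half-plane bounded by $W_e$ which contains $eR$. As $R$ is a convex polygon,
\begin{equation}\label{cover}\cD\setminus\cR=\bigcup_{e\in G_R}H_e.\end{equation}
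Thus a closed tile is the intersection of the closed half-planes containing it, and therefore
\begin{equation}\label{side}S_e:=W_e\cap\cR=W_e\cap e\cR.\end{equation}

A word $e_1\cdots e_n$ in $G_R$ defines a path of tiles starting at $R$. Its $k$th step crosses exactly one wall and enters the half-plane $e_1\cdots e_{k-1}H_{e_k}$. The {\it cone} $\mathcal C(g)$ is the intersection of all half-planes which contain $g0$ but not $0$, with $\mathcal C(1)=\cD$. It contains $gR$. Since a geodesic crosses a wall at most once,
\begin{equation}\label{incone}
y\in\mathcal C(g)\quad\text{whenever $[x,y]$ meets $gR$ for some $x\in R$.}
\end{equation}

\begin{lemma}\label{walls}
The following hold.
\begin{itemize}
\item[(a)] Exactly $|g|$ walls separate $0$ from $g0$. A word is shortest if and only if its path crosses no wall twice.
\item[(b)] The numbers $\varepsilon_n=\max_{|g|=n}\diam\mathcal C(g)$ tend to $0$.
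\item[(c)] If $a,g\in G$ and $a0$ is within $r$ of $[0,g0]$, then, with constants depending on $r$,
\[|g|=|a|+|a^{-1}g|+O(1),\qquad d(g)=d(a)+d(a^{-1}g)+O(1).\]
\end{itemize}
\end{lemma}

\begin{proof}
A path from $R$ to $gR$ crosses each separating wall an odd number of times, and each other wall an even number of times. The path along a geodesic segment from $R$ to $gR$ that avoids the vertices crosses no wall twice. This proves (a).

For each $\varepsilon>0$, only finitely many half-planes not containing $0$ have diameter above $\varepsilon$. By (a), $\mathcal C(g)$ lies in $|g|$ distinct half-planes not containing $0$. This proves (b).

By (a), $|a|+|a^{-1}g|-|g|$ is twice the number of walls which separate $a0$ from both $0$ and $g0$. Such walls separate $a0$ from $[0,g0]$, so they pass within $r$ of $a0$, and their number is bounded. The second formula in (c) follows from the triangle inequality.
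\end{proof}

\begin{lemma}\label{cut}
Let $\gamma\in\mathscr R$ with $\gamma^+\in\Lambda_c$. Its cutting sequence is infinite, and $|g_0\cdots g_{n-1}|=n$ for all $n$. For each $r>0$ we have
\[t_{|g|}(\gamma)=d(g)+O(1)\]
as $g0$ ranges over the orbit points within $r$ of $[0,\gamma^+]$.
\end{lemma}

\begin{proof}
The path of $\gamma$ crosses no wall twice, so $|g_0\cdots g_{n-1}|=n$. A point $g0$ as in the statement is at bounded distance from the forward part of $\gamma$, and hence from some tile $g_0\cdots g_{n-1}R$. By local finiteness, $g^{-1}g_0\cdots g_{n-1}$ belongs to a fixed finite set. Thus $|g|=n+O(1)$ and $d(g)=t_n(\gamma)+O(1)$. For large $r$ there are infinitely many such $g$, so the cutting sequence is infinite. The formula follows because $t_{n+1}(\gamma)-t_n(\gamma)$ is bounded.
\end{proof}

\subsection{Localization of the Poincar\'e series}\label{localization}
Put $Z_n(\beta)=\sum_{|g|=n}\ee^{-\beta d(g)}$. The root test gives
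\begin{equation}\label{root}P(\beta)=\limsup_{n\to\infty}\frac1n\log Z_n(\beta).\end{equation}
Since $0\le d(g)\ll|g|$, the function $P$ is finite and non-increasing. By H\"older's inequality it is convex, and hence continuous.

\begin{lemma}\label{local}
Let $O$ be an open set which meets $\Lambda$. There is a finite set $F\subset G$ such that for each $g\in G$ some $a\in F$ satisfies $ag0\in O$. Moreover, uniformly for $(\beta,t)$ in a bounded set,
\[\sum_{g0\in O}w_{\beta,t}(g)\gg Z(\beta,t).\]
\end{lemma}

\begin{proof}
By (G1) the translates of $O$ cover $\cD$, so finitely many of them do. The resulting map $g\mapsto ag$ is at most $\#F$-to-one, and it changes $w_{\beta,t}$ by a bounded factor.
\end{proof}

\section{Level sets and restricted Poincar\'e series}\label{sec-level}

In Section~\ref{blocks} we extract generators of free semigroups from any divergent part of the Poincar\'e series. In Section~\ref{dimension} we use them to estimate the dimension of level sets. In Section~\ref{first} we deduce the first properties of the pressure.

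\subsection{Construction of blocks}\label{blocks}
Fix disjoint compact sets $U,V\subset\cD\setminus\{0\}$ whose interiors meet $\Lambda$, and consider the semigroup
\[G_*=\{g\in G\colon g(\cD\setminus V)\subset U\}.\]
For $g\in G_*$ we have $gU\subset U$, $g0\in U$ and $g^{-1}0\in V$. By \eqref{mob2},
\begin{equation}\label{small}|gx-g0|\ll\ee^{-d(g)}\quad\text{for }g\in G_*,\ x\in U.\end{equation}
A {\it block at scale $T$} is a non-empty set $B\subset G_*$ such that $T-1<d(g)\le T$ for $g\in B$, and the sets $gU$, $g\in B$, are at Euclidean distance at least $\ee^{-T}$ from one another.

\begin{lemma}\label{block}
There is a finite set $F\subset G$ with the following property. If $A\subset G$, $\sum_{g\in A}\ee^{-sd(g)}=\infty$ and $s'<s$, then $FAF$ contains blocks $B$ at arbitrarily large scales $T$ with $\#B\ge\ee^{s'T}$.
\end{lemma}

\begin{proof}
Take open sets $U'$, $V'$ which meet $\Lambda$ and whose closures lie in the interiors of $U$, $V$. By Lemma~\ref{local} there is a finite set $F$ such that each $g$ admits $a,c\in F$ with $ag0\in U'$ and $c^{-1}g^{-1}0\in V'$. Put $g_*=agc$. The points $g_*0$ and $g_*^{-1}0$ are at bounded hyperbolic distance from these two points, so their Euclidean distances to $U'$ and $V'$ tend to $0$ as $|g|\to\infty$. By \eqref{mob2}, $g_*\in G_*$ for all but finitely many $g$.

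It follows that $\sum\ee^{-sd(g)}$ also diverges over $FAF\cap G_*$. Let $s'<s''<s$. For infinitely many integers $T>0$, this set has at least $\ee^{s''T}$ elements with $T-1<d(g)\le T$. If two of them satisfy $\dist(gU,\tilde gU)<\ee^{-T}$, then $|g0-\tilde g0|\ll\ee^{-T}$ by \eqref{small}, and so $d(g0,\tilde g0)\ll1$. For given $g$ this happens for a bounded number of $\tilde g$. Hence a fixed proportion of these elements forms a block, which is large enough when $T$ is large.
\end{proof}

\subsection{Dimension estimates for level sets}\label{dimension}
Put
\[G(\alpha,\varepsilon)=\bigl\{g\ne1\colon \bigl|d(g)/|g|-\alpha\bigr|<\varepsilon\bigr\},\]
and for $s\ge0$ put
\[\mathscr D_s=\Bigl\{\alpha\ge0\colon\sum_{g\in G(\alpha,\varepsilon)}\ee^{-sd(g)}=\infty\text{ for every }\varepsilon>0\Bigr\}.\]
The set $\mathscr D_s$ is closed, because $G(\alpha',\varepsilon)\subset G(\alpha,2\varepsilon)$ when $|\alpha-\alpha'|<\varepsilon$.

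\begin{prop}\label{dim}
Let $\alpha\ge0$.
\begin{itemize}
\item[(a)] If $s>0$ and $\alpha\notin\mathscr D_s$, then $b(\alpha)\le s$.
\item[(b)] If $s\ge0$ and $\alpha\in\mathscr D_s$, then $\mathscr H(\alpha)\ne\emptyset$ and $b(\alpha)\ge s$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Choose $\varepsilon$ for which the series converges, and let $\xi\in\mathscr H(\alpha)$. Infinitely many $g0$ are within some $r$ of $[0,\xi]$. They satisfy $|\xi-g0|\le k\ee^{-d(g)}$ for an integer $k=k(r)$. By Lemma~\ref{cut}, all but finitely many of these $g$ lie in $G(\alpha,\varepsilon)$. For fixed $k$, the points which lie in infinitely many of the discs $\{x\colon|x-g0|\le k\ee^{-d(g)}\}$, $g\in G(\alpha,\varepsilon)$, form a set of $s$-dimensional Hausdorff measure zero. Taking the union over $k$ proves (a).

(b) Let $s'<s$. Applying Lemma~\ref{block} to the sets $G(\alpha,1/k)$, we get blocks $B_k$ at scales $T_k\to\infty$ such that $\#B_k\ge\ee^{s'T_k}$ and $d(g)/|g|\to\alpha$ uniformly for $g\in B_k$ as $k\to\infty$. By repeating each block sufficiently many times, we arrange that $\max_{g\in B_k}|g|=o(k)$. Then also $T_k=o(k)$.

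Choose $f_k\in B_k$ for each $k\ge1$, and put $a_n=f_1\cdots f_n\in G_*$. Since $\dist(U,V)>0$, all geodesic arcs from $V$ to $U$ pass within a fixed distance $r$ of $0$. This applies to $[a_n^{-1}0,f_{n+1}0]$, so $a_n0$ is within $r$ of $[0,a_{n+1}0]$. Lemma~\ref{walls}(c) gives
\[|a_n|=\sum_{k\le n}|f_k|+O(n),\qquad d(a_n)=\sum_{k\le n}d(f_k)+O(n).\]
As $|f_k|\to\infty$ and $|f_k|=o(k)$, we obtain
\begin{equation}\label{ratios}|a_n|/n\to\infty,\qquad d(a_n)/|a_n|\to\alpha,\qquad|a_{n+1}|/|a_n|\to1.\end{equation}
By \eqref{small}, the nested compact sets $a_nU$ shrink to a point $\xi=\lim a_n0$. Since $a_n^{-1}0\in V$ and $a_n^{-1}\xi\in U$, each $a_n0$ is within $r$ of $[0,\xi]$. Thus $\xi\in\Lambda_c$. For the diameter $\gamma$ ending at $\xi$, Lemma~\ref{cut} gives $t_{|a_n|}(\gamma)=d(a_n)+O(1)$. The increments of $t_m(\gamma)$ are bounded, so \eqref{ratios} yields $t_m(\gamma)/m\to\alpha$. Hence $\xi\in\mathscr H(\alpha)$.

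For the dimension bound we may assume $s'>0$. Choose the $f_k$ independently and uniformly, and let $\mu$ be the distribution of $\xi$. Put $\Sigma_n=T_1+\cdots+T_n$. If two sequences first differ at an index $k\le n$, then by \eqref{mob1} and \eqref{mob2} their limit points are at Euclidean distance at least $\ee^{-d(a_{k-1})-T_k}\ge\ee^{-\Sigma_n}$. So a set of diameter $\rho\in[\ee^{-\Sigma_{n+1}},\ee^{-\Sigma_n})$ has $\mu$-measure at most
\[\prod_{k\le n}(\#B_k)^{-1}\le\ee^{-s'\Sigma_n}\le\rho^{s'\Sigma_n/\Sigma_{n+1}}.\]
Since $\Sigma_n/\Sigma_{n+1}\to1$, the mass distribution principle gives $b(\alpha)\ge s'$. Now let $s'\nearrow s$.
\end{proof}

\subsection{Boundary of the spectrum, Bowen's formula}\label{first}
Put $J=\mathbb R$ if $G$ has no parabolic element, and $J=(-\infty,\delta_G)$ otherwise.

\begin{lemma}\label{basic}
The following hold.
\begin{itemize}
\item[(a)] $0\le P(\beta)-\max\{-\alpha_-\beta,-\alpha_+\beta\}\le\log\#G_R$ for all $\beta\in\mathbb R$.
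\item[(b)] $P>0$ on $(-\infty,\delta_G)$, and $P(\delta_G)=0$.
\item[(c)] If $G$ has no parabolic element, then $\alpha_->0$. Otherwise $\alpha_-=0$, $P=0$ on $[\delta_G,\infty)$ and $\beta_+=\delta_G$.
\item[(d)] $P(\beta+1)<P(\beta)$ for all $\beta\in J$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $\mathscr D_0$ consists of the limit points of $d(g)/|g|$ as $|g|\to\infty$. By Lemma~\ref{cut} and Proposition~\ref{dim}(b), its least and greatest elements are $\alpha_-$ and $\alpha_+$. Now (a) follows from \eqref{root}, by comparing $Z_n(\beta)$ with its largest term.

Let $0\le\beta<\delta_G$. Lemma~\ref{block} with $A=G$ gives a block $B$ with $\sum_{g\in B}\ee^{-\beta d(g)}>1$. Then $\sum_{g\in B}w_{\beta,t}(g)>1$ for some $t>0$. The products of $n$ elements of $B$ are distinct, since they map $U$ to disjoint sets. The triangle inequality gives
\begin{equation}\label{super}w_{\beta,t}(ac)\ge w_{\beta,t}(a)w_{\beta,t}(c)\quad\text{for }a,c\in G\text{ and }\beta,t\ge0.\end{equation}
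Hence $Z(\beta,t)\ge(\sum_{g\in B}w_{\beta,t}(g))^n$ for all $n$, and so $P(\beta)\ge t>0$. Since $P$ is continuous and non-increasing, and $P\le0$ on $(\delta_G,\infty)$ by (G2), we obtain (b).

The first claim in (c) is (G3). If $p\in G$ is parabolic, then $d(p^k)=2\log k+O(1)$, and $|p^k|\ge k$ by Lemma~\ref{cuspwall} below. So $\alpha_-=0$, and the rest of (c) follows from (a) and (b). Finally, for $\beta\in J$ these statements show that $P$ takes a value below $P(\beta)$ to the right of $\beta$. As $P$ is convex and non-increasing, (d) follows.
\end{proof}

\begin{lemma}\label{cuspwall}
For each parabolic fixed point $v$, the coordinates in {\rm(G4)} can be chosen so that the lines $\operatorname{Re}z=j$, $j\in\mathbb Z$, are walls.
\end{lemma}

\begin{proof}
Up to integer translations, only finitely many walls meet the line $\operatorname{Im}z=1$. If none of them were vertical, some $D_v(M)$ would miss all walls and so lie in a single tile. This is impossible, since $D_v(M)$ is invariant under $z\mapsto z+1$. So there is a vertical wall, and we move it to $\operatorname{Re}z=0$.
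\end{proof}

\section{A transfer operator on the disc}\label{sec-op}

The goal of this section is to prove that $P$ is analytic on $J$ with $P''>0$. We define the transfer operator in Section~\ref{unity} and bound its essential spectral radius in Section~\ref{quasi}. In Section~\ref{leading} we show that $\ee^{P(\beta)}$ is a simple eigenvalue, and in Section~\ref{regular} we perturb it.

\subsection{Construction of a partition of unity}\label{unity}
Let $X=G0\cup\Lambda_c$. This set is $G$-invariant, and $G0$ is dense in it. A diameter ending in $\cR$ has an empty cutting sequence, so $\Lambda_c\cap\cR=\emptyset$ by Lemma~\ref{cut}. By \eqref{cover}, the open sets $H_e$ cover $X\setminus\{0\}$.

For distinct $x,y\in X$ write $x\sim y$ if $[x,y]\cap\cR=\emptyset$. This holds in particular when $x$ and $y$ lie in the same $H_e$. Let $\BB$ be the Banach algebra of functions $u\colon X\to\mathbb C$ with finite norm
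\[\|u\|=\|u\|_\infty+\Lip(u),\qquad\Lip(u)=\sup_{x\sim y}\frac{|u(x)-u(y)|}{|x-y|}.\]
The restriction to $x\sim y$ allows $u$ to jump across a cusp of $R$. Elements of $\BB$ are Lipschitz on each $X\cap H_e$. They are therefore continuous on $X$, and the unit ball of $\BB$ is totally bounded for $\|\cdot\|_\infty$. We shall twice use the elementary inequality
\begin{equation}\label{product}
\begin{split}|q(x)u(gx)-q(y)u(gy)|\le{}&|q(x)-q(y)|\,\|u\|_\infty\\
&+\min\{q(x),q(y)\}\,|u(gx)-u(gy)|,\end{split}
\end{equation}
which holds for $g\in G$ and any function $q\ge0$.

\begin{lemma}\label{partition}
There are functions $\chi_e\ge0$ on $X$, $e\in G_R$, such that $\{\chi_e>0\}=X\cap H_e$, $\sum_e\chi_e=1$ on $X\setminus\{0\}$, and each operator $K_eu=(\chi_eu)\circ e$ is bounded on $\BB$.
\end{lemma}

\begin{proof}
Recall the side $S_e$ from \eqref{side}. For $x\in\cD$ put
\[\varphi_e(x)=\begin{cases}\dist\bigl(x,(W_e\setminus S_e)\cup\{0\}\bigr)&\text{if }x\in H_e,\\0&\text{otherwise.}\end{cases}\]
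This function is positive and continuous on $H_e$. We claim that $|\varphi_e(x)-\varphi_e(y)|\le|x-y|$ whenever $[x,y]$ misses $S_e$. Only the case $x\in H_e$, $y\notin H_e$ needs an argument. Then $[x,y]$ contains a point $z\in W_e\setminus S_e$, and $\varphi_e(x)\le|x-z|\le|x-y|$, as claimed. If $x\sim y$, then by \eqref{side} both $[x,y]$ and $[ex,ey]$ miss $S_e$. Hence $\varphi_e$ and $\varphi_e\circ e$ belong to $\BB$.

Define $\Phi\in\BB$ by $\Phi=\sum_e\varphi_e$ on $X\setminus\{0\}$ and $\Phi(0)=1$. We claim that $\inf_X\Phi>0$. Otherwise there are $e\in G_R$ and points $x_k\in H_e$ with $\Phi(x_k)\to0$ and $x_k\to\xi\in\cD$. The point $\xi$ lies in none of the half-planes in \eqref{cover}, so $\xi\in\cR$. Since the orbit $G0$ is discrete, $\xi\in\mathbb S^1$. Since $\varphi_e(x_k)\to0$, $\xi$ lies in the closure of $W_e\setminus S_e$. But then $\xi$ is an endpoint of $W_e$ which belongs to the non-degenerate arc $S_e$, so $S_e$ is a neighbourhood of $\xi$ in $W_e$. This is a contradiction.

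Thus $1/\Phi\in\BB$, and we set $\chi_e=\varphi_e/\Phi$. To bound $K_eu$, apply \eqref{product} to $u/\Phi$ with $g=e$ and $q=\varphi_e\circ e$. If the minimum there is positive, then $ex,ey\in H_e$, and so $ex\sim ey$. This gives $\|K_eu\|\ll\|u\|$.
\end{proof}

For $\beta\in\mathbb C$ we define
\[\LL_\beta u(x)=\sum_{e\in G_R}|e'(x)|^\beta\chi_e(ex)u(ex).\]
Since $\log|e'|\in\BB$, this is a holomorphic family of bounded operators on $\BB$. For real $\beta$ they preserve non-negative functions.

\subsection{Iterates and the essential spectral radius}\label{quasi}

\begin{lemma}\label{iterate}
There are functions $\pi_g\in\BB$, $g\in G$, with $0\le\pi_g\le1$ and $\pi_g(0)=1$, such that
\begin{equation}\label{power}\LL_\beta^nu(x)=\sum_{|g|=n}\pi_g(x)|g'(x)|^\beta u(gx).\end{equation}
We have $\pi_g(x)>0$ if and only if $gx\in\mathcal C(g)$. Uniformly over such $x$,
\begin{equation}\label{distortion}\log|g'(x)|=-d(g)+o(|g|)\quad\text{as }|g|\to\infty.\end{equation}
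\end{lemma}

\begin{proof}
In the expansion of $\LL_\beta^nu(x)$, a word $e_1\cdots e_n$ representing $g$ contributes $|g'(x)|^\beta u(gx)$ times the factor
\begin{equation}\label{word}K_{e_n}\cdots K_{e_1}1(x)=\prod_{k=1}^n\chi_{e_k}\bigl((e_1\cdots e_{k-1})^{-1}y\bigr),\quad\text{where }y=gx.\end{equation}
This factor is positive if and only if every step of the path enters a half-plane containing $y$. Such a path cannot cross a wall twice. By Lemma~\ref{walls}(a), the factor is therefore positive if and only if the word is shortest and $y\in\mathcal C(g)$. Let $\pi_g$ be the sum of these factors over the shortest words for $g$. Then $\pi_g\in\BB$, and \eqref{power} and the positivity criterion hold.

For fixed $y$, the products in \eqref{word} over all words of length $n$ have sum at most $1$, since $\sum_e\chi_e\le1$. So $\pi_g\le1$. For $a\ne1$ we have $\sum_e\chi_e(a0)=1$, and $\chi_e(a0)>0$ implies $|e^{-1}a|=|a|-1$. Hence for $y=g0$ and $n=|g|$ the sum equals $1$, and only words for $g$ contribute. So $\pi_g(0)=1$.

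If the factor \eqref{word} is positive at $x$, so is that of each terminal subword. Then $e_k\cdots e_nx$ and $e_k\cdots e_n0$ both lie in $\mathcal C(e_k\cdots e_n)$. The chain rule and Lemma~\ref{walls}(b) give
\[\bigl|\log|g'(x)|-\log|g'(0)|\bigr|\ll\varepsilon_0+\cdots+\varepsilon_{n-1}=o(n).\]
Together with \eqref{mob2} this proves \eqref{distortion}.
\end{proof}

For real $\beta$, the lemma gives $Z_n(\beta)\asymp\LL_\beta^n1(0)\le\|\LL_\beta^n1\|_\infty\le\ee^{o(n)}Z_n(\beta)$. Hence
\begin{equation}\label{growth}\limsup_{n\to\infty}\|\LL_\beta^n1\|_\infty^{1/n}=\ee^{P(\beta)}.\end{equation}

We now use Hennion's theorem \cite[Corollaire~1]{Hen93}. Let $L$ be a bounded operator on a Banach space whose unit ball is totally bounded for a second norm $\|\cdot\|_\infty$. If $\|L^nu\|\le r_n\|u\|+C_n\|u\|_\infty$ for all $n$ and $u$, then the essential spectral radius of $L$ is at most $\liminf r_n^{1/n}$. Every spectral value of larger modulus is an isolated eigenvalue of finite multiplicity and a pole of the resolvent.

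\begin{lemma}\label{essential}
For $\beta\in\mathbb R$, the essential spectral radius of $\LL_\beta$ is at most $\ee^{P(\beta+1)}$.
\end{lemma}

\begin{proof}
Let $x\sim y$ and $|g|=n\ge1$, and apply \eqref{product} with $q=\pi_g|g'|^\beta\in\BB$. If the minimum there is positive, then $gx,gy\in\mathcal C(g)$, so $gx\sim gy$. By \eqref{mob1} and \eqref{distortion}, the last term of \eqref{product} is then at most $\ee^{-(\beta+1)d(g)+o(n)}\Lip(u)|x-y|$. Summing over $g$ gives
\[\|\LL_\beta^nu\|\le\ee^{o(n)}Z_n(\beta+1)\|u\|+C_n\|u\|_\infty,\]
and Hennion's theorem applies.
\end{proof}

\subsection{Simplicity of the leading eigenvalue}\label{leading}
Let $\ell(g)$ be the translation length of a hyperbolic element $g$. The next lemma is a form of the well-known non-arithmeticity of the length spectrum \cite{Dal99}. A proof is included in Appendix~\ref{app}.

\begin{lemma}\label{nonarith}
For each $\alpha\in\mathbb R$ there is a hyperbolic $g\in G$ whose axis meets $R$ and which satisfies $\ell(g)\notin\alpha\mathbb Z$.
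\end{lemma}

For the rest of this subsection fix $\beta\in J$, and write $\LL=\LL_\beta$ and $\lambda=\ee^{P(\beta)}$. The functional $\nu$ below is a version of Patterson's measure \cite{Pat76}.

\begin{lemma}\label{eigen}
The number $\lambda$ is a pole of the resolvent of $\LL$. There are $h\in\BB$ with $h\ge0$, $h(0)>0$ and $\LL h=\lambda h$, and a positive linear functional $\nu$ on $\BB$ with $\nu\circ\LL=\lambda\nu$, such that
\begin{equation}\label{support}\inf\{\nu(u)\colon u\in\BB,\ u\ge1_{O\cap X}\}>0\end{equation}
for each open set $O$ which meets $\Lambda$. Moreover, $Z(\beta,P(\beta))=\infty$.
\end{lemma}

\begin{proof}
By \eqref{growth}, the spectral radius $\rho$ of $\LL$ is at least $\lambda$. By Lemmas~\ref{basic}(d) and \ref{essential}, $\lambda$ exceeds the essential spectral radius. So there is an eigenfunction $u$ with $\|u\|_\infty=1$ whose eigenvalue has modulus $\rho$. Then $\LL^n1\ge\rho^n|u|$. By \eqref{growth} this forces $\rho=\lambda$, and it gives $(z-\LL)^{-1}1\ge|u|/(z-\lambda)$ for $z>\lambda$. Hence $\lambda$ lies in the spectrum, and it is a pole, of order $m$ say. The operator
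\[Q=\lim_{z\searrow\lambda}(z-\lambda)^m\sum_{n\ge0}z^{-n-1}\LL^n\]
is positive and non-zero, and $\LL Q=Q\LL=\lambda Q$. Put $h=Q1$ and $\nu(u)=Qu(0)$.

By positivity of $Q$ we have $h\ge0$ and $h\ne0$. By \eqref{power},
\[\lambda^nh(0)=\sum_{|g|=n}|g'(0)|^\beta h(g0).\]
Since $G0$ is dense in $X$, this shows that $h(0)>0$. It then shows that $Z_n(\beta)\gg\lambda^n$, so $Z(\beta,P(\beta))=\infty$. Finally,
\[\nu(u)=\lim_{z\searrow\lambda}(z-\lambda)^m\sum_{g\in G}z^{-|g|-1}|g'(0)|^\beta u(g0).\]
Lemma~\ref{local} now gives $\nu(u)\gg\nu(1)=h(0)$ for $u\ge1_{O\cap X}$.
\end{proof}

\begin{prop}\label{simple}
The eigenvalue $\lambda$ is algebraically simple. If $\xi$ is the attracting fixed point of a hyperbolic element $a$ whose axis meets $R$, then $h(\xi)>0$.
\end{prop}

\begin{proof}
Such an element $a$ exists by Lemma~\ref{nonarith}. Suppose that $\LL u=\lambda u$ and $u(\xi)=0$. We show that $u=0$.

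The non-negative function $\LL^n|u|-\lambda^n|u|\in\BB$ is annihilated by $\nu$. By \eqref{support} and continuity, it vanishes on $\Lambda_c$. Evaluating it at $\xi$ shows that $u(g\xi)=0$ whenever $\pi_g(\xi)>0$. Let $c\in G$ and $g=ca^k$. As $k\to\infty$, the point $g^{-1}0$ tends to the repelling fixed point of $a$. So $[g^{-1}0,\xi]$ meets $R$ for large $k$, and then $\pi_g(\xi)>0$ by \eqref{incone}. Since $g\xi=c\xi$, the function $u$ vanishes on $G\xi$. By (G1) it vanishes on $\Lambda_c$.

Next fix distinct $\xi_1,\xi_2\in\Lambda_c$. For large $|g|$, the set $g^{-1}\cR$ is small and close to $\mathbb S^1$ by Lemma~\ref{walls}(b). So its Euclidean distance from one of the radii $[0,\xi_j]$ is bounded below. For this $j$ we have $g0\sim g\xi_j$, and \eqref{mob2} gives
\[|u(g0)|\le\Lip(u)|g0-g\xi_j|\ll|g'(0)|=1-|g0|^2.\]
Thus $|u(x)|\ll1-|x|^2$ on $X$. By \eqref{mob1} and \eqref{power} we get $\lambda^n|u|\le\LL^n|u|\ll\LL_{\beta+1}^n1$. Since $\ee^{P(\beta+1)}<\lambda$, \eqref{growth} forces $u=0$.

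It follows that $h(\xi)>0$ and that $h$ spans the eigenspace. By \eqref{support} we have $\nu(h)>0$, whereas $\nu$ vanishes on the range of $\LL-\lambda$. So $h$ is not in that range, and $\lambda$ is algebraically simple.
\end{proof}

\subsection{Regularity of the pressure}\label{regular}
We use the following perturbation theorem \cite[Chapter~VII, \S1.3]{Kat}. Suppose that one member of a holomorphic family of bounded operators has an isolated, algebraically simple eigenvalue. Then for nearby parameters the spectrum near this eigenvalue consists of a single eigenvalue. This eigenvalue and a suitable eigenvector depend holomorphically on the parameter.

\begin{prop}\label{analytic}
The function $P$ is analytic on $J$, and $P''>0$ on $J$.
\end{prop}

\begin{proof}
For $\beta\in J$, the number $\ee^{P(\beta)}$ is an isolated, algebraically simple eigenvalue of $\LL_\beta$, and it is continuous in $\beta$. So $P$ extends holomorphically to a neighbourhood of each point of $J$.

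For the second claim we adapt the classical link between zero variance and periodic orbits (cf.\ \cite[Chapter~4]{PP90}). Fix $\beta\in J$, and take $h$ and $\nu$ from Lemma~\ref{eigen}. Take $g$ from Lemma~\ref{nonarith} with $\alpha=P'(\beta)$. Let $n=|g|$, and let $\xi$ be the attracting fixed point of $g$. Then $h(\xi)>0$ by Proposition~\ref{simple}. The axis of $g$ runs from $R$ through $gR$ to $\xi=g\xi$, so $\pi_g(\xi)>0$ by \eqref{incone}.

For small real $s$ there are eigenfunctions $h_s=h+s\dot h+O(s^2)$ in $\BB$ such that
\[\ee^{nP(\beta+is)}h_s(x)=\sum_{|a|=n}\pi_a(x)|a'(x)|^{\beta+is}h_s(ax).\]
Near $\xi$ we have $\arg h_s=s\psi+O(s^2)$, where $\psi=\operatorname{Im}\dot h/h$ is continuous. Uniformly for $x$ near $\xi$, the term with $a=g$ has modulus bounded below, and the angle between this term and the whole sum is
\[s\bigl(\log|g'(x)|+\psi(gx)-\psi(x)-nP'(\beta)\bigr)+O(s^2).\]
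At $x=\xi$ the bracket equals $-\ell(g)-nP'(\beta)\ne0$. So it is bounded away from $0$ on a neighbourhood $O$ of $\xi$.

If complex numbers $z_j$ make angles $\theta_j$ with their sum, then $\sum|z_j|-|\sum z_j|=\sum|z_j|(1-\cos\theta_j)$. Hence, for some $c>0$ and all small $s$,
\[\LL_\beta^n|h_s|-\ee^{n\operatorname{Re}P(\beta+is)}|h_s|\ge cs^21_{O\cap X}\quad\text{on }X.\]
Applying $\nu$ and using \eqref{support}, we get $\ee^{nP(\beta)}-\ee^{n\operatorname{Re}P(\beta+is)}\gg s^2$. Since $\operatorname{Re}P(\beta+is)=P(\beta)-P''(\beta)s^2/2+O(s^4)$, this proves $P''(\beta)>0$.
\end{proof}

\section{The freezing point and multifractal analysis}\label{sec-freeze}

In Sections~\ref{excursions} and \ref{freezing} we assume that $G$ has a parabolic element. We first estimate the two partial derivatives of $Z$, and then compare them to prove that $P'(\delta_G)=0$. Section~\ref{proof-main} assembles the proof of the Main Theorem.

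\subsection{Control of cusp excursions}\label{excursions}
On the open set $\{t>P(\beta)\}$ the series $Z$ can be differentiated term by term. With $w=w_{\beta,t}$ we have
\[-\partial_tZ=\sum_g|g|w(g),\qquad-\partial_\beta Z=\sum_gd(g)w(g).\]
Let $\Omega=\{(\beta,t)\in[0,1]^2\colon t>P(\beta)\}$. On $\Omega$ we have $t>0$, since $P\ge0$.

\begin{lemma}\label{lower}
On $\Omega$ we have $-\partial_tZ\gg Z^2\log(1/t)$.
\end{lemma}

\begin{proof}
Fix a parabolic fixed point $v$ with coordinates as in Lemma~\ref{cuspwall}, and let $p\in G$ be the map $z\mapsto z+1$. Let $E$ be the set of $a\in G$ for which $a0$ lies in the strip $0<\operatorname{Re}z<1$. Each coset $\langle p\rangle a$ has exactly one element in $E$. The base of the strip meets $\Lambda$, because $\Lambda$ is uncountable and $p$-invariant. So $\sum_{a\in E}w(a)\gg Z$ by Lemma~\ref{local}.

Fix $g\in G$, and consider its representations $g=a^{-1}p^kc$ with $a,c\in E$ and $k\ge1$. Each of them exhibits $k$ walls which end at $a^{-1}v$ and separate $0$ from $g0$. The point $a^{-1}v$ determines $a$, and then $ag$ determines $k$ and $c$. A wall has two endpoints, so by Lemma~\ref{walls}(a) the sum of $k$ over all representations of $g$ is at most $2|g|$. By \eqref{super} and $w(a^{-1})=w(a)$,
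\[2\sum_g|g|w(g)\ge\Bigl(\sum_{a\in E}w(a)\Bigr)^2\sum_{k\ge1}k\,w(p^k).\]
We have $\beta\le1$, $d(p^k)=2\log k+O(1)$ and $|p^k|\le k|p|$. Hence $w(p^k)\gg k^{-2}$ for $k\le1/t$, and the lemma follows.
\end{proof}

\begin{lemma}\label{upper}
For each sufficiently large $M$ there is $C_M>0$ such that
\[-\partial_\beta Z\le-\frac1M\,\partial_tZ+C_MZ^2\quad\text{on }\Omega.\]
\end{lemma}

\begin{proof}
For large $M$, the horodiscs $D_v(M)$ are at hyperbolic distance at least $1$ from one another and from $G0$. The segments $[0,g0]$ stay at a uniformly bounded distance from the convex hull of $\Lambda$. By (G4) there is $r=r(M)$ such that each of their points outside the horodiscs is within $r$ of $G0$. Let $n(g)$ be the number of $a\in G$ with $a0$ within $r$ of $[0,g0]$. The part of $[0,g0]$ outside the horodiscs then has length $L_0\le2rn(g)$.

Let $L_1,\ldots,L_m$ be the lengths of the excursions of $[0,g0]$ into the horodiscs. Each is preceded by a piece of length at least $1$ outside them, so $m\le L_0$. In the coordinates of Lemma~\ref{cuspwall}, the $j$th excursion joins two points of the line $\operatorname{Im}z=M$ whose real parts differ by at least $ML_j$. It therefore crosses at least $ML_j-1$ walls. By Lemma~\ref{walls}(a), $\sum_{j=1}^m(ML_j-1)\le|g|$. Thus
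\[d(g)=L_0+L_1+\cdots+L_m\le|g|/M+4rn(g).\]
Multiply by $w(g)$ and sum over $g$. For each $a$ counted by $n(g)$, Lemma~\ref{walls}(c) gives $w(g)\ll w(a)w(a^{-1}g)$. So $\sum_gn(g)w(g)\ll Z^2$, with a constant depending on $M$.
\end{proof}

\subsection{Differentiability at the freezing point}\label{freezing}

\begin{prop}\label{C1}
If $G$ has a parabolic element, then $P'(\delta_G)=0$.
\end{prop}

\begin{proof}
Let $M$ be large. By Lemmas~\ref{lower} and \ref{upper} there is $\eta\in(0,1/2)$ such that
\[-\partial_\beta Z+\frac2M\,\partial_tZ\le0\quad\text{on }\Omega\cap\{t\le2\eta\}.\]
For $0<t_0<\eta$ consider the segment
\[\tau\mapsto(\delta_G-\tau,\ t_0+2\tau/M),\qquad0\le\tau\le\min\{\delta_G,M\eta/2\}.\]
It starts in $\Omega$, and $Z$ is non-increasing along it for as long as it stays above the graph of $P$. If it reached the graph, then by Fatou's lemma $Z$ would be finite at the first point of contact. That point has $\beta\in J$, so this contradicts Lemma~\ref{eigen}.

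Letting $t_0\to0$, we obtain $0\le P(\delta_G-\tau)\le2\tau/M$ for small $\tau>0$. Since $M$ is arbitrary, the left derivative of $P$ at $\delta_G$ is $0$. So is the right derivative, by Lemma~\ref{basic}(c).
\end{proof}

\subsection{Proof of the Main Theorem}\label{proof-main}
By Lemma~\ref{basic}(c) and Propositions~\ref{analytic} and \ref{C1}, the convex function $P$ is differentiable everywhere, and hence $C^1$. By Lemma~\ref{basic}(a), $-P'$ tends to $\alpha_+$ at $-\infty$ and to $\alpha_-$ at $+\infty$. We have $P''>0$ on $J$ and $P'=0$ off $J$. So $\alpha_-<\alpha_+$, and $-P'$ is a decreasing analytic diffeomorphism of $J$ onto $(\alpha_-,\alpha_+)$.

If $G$ has no parabolic element, then $P(\beta)+\alpha_-\beta$ is non-negative and strictly decreasing on $\mathbb R$. It is therefore positive, and $\beta_+=+\infty$. With Lemma~\ref{basic}(c) this shows that $J=(-\infty,\beta_+)$ in both cases, and (b) is proved.

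Let $\beta(\alpha)$ denote the inverse of $-P'|_J$. For $\alpha\in[\alpha_-,\alpha_+]\setminus\{0\}$ put $\sigma(\alpha)=P^*(-\alpha)/\alpha$, and put $\sigma(0)=\delta_G$ if $\alpha_-=0$. On $(\alpha_-,\alpha_+)$ the function $\sigma$ is analytic, with
\begin{equation}\label{sigma}
\sigma(\alpha)=\beta(\alpha)+\frac{P(\beta(\alpha))}{\alpha},\qquad\sigma'(\alpha)=-\frac{P(\beta(\alpha))}{\alpha^2}.
\end{equation}
Lemma~\ref{basic} gives $0\le P^*(-\alpha)\le\alpha\delta_G$ on $[\alpha_-,\alpha_+]$. As an infimum of affine functions, $P^*(-\alpha)$ is concave and upper semicontinuous, and so it is continuous on this interval. If $\alpha_-=0$, then $\beta(\alpha)\le\sigma(\alpha)\le\delta_G$, and $\beta(\alpha)\to\delta_G$ as $\alpha\searrow0$. Thus $\sigma$ is continuous on $[\alpha_-,\alpha_+]$. We claim that $b=\sigma$.

For the upper bound, note that $b(0)\le\dim_{\rm H}\Lambda=\delta_G$. Let $\alpha\in[\alpha_-,\alpha_+]\setminus\{0\}$ and $s>\sigma(\alpha)$. Choose $\beta$ and $t>P(\beta)$ with $s\alpha>\alpha\beta+t$. For small $\varepsilon$ we have $\ee^{-sd(g)}\le w_{\beta,t}(g)$ on $G(\alpha,\varepsilon)$. So $\alpha\notin\mathscr D_s$, and $b(\alpha)\le s$ by Proposition~\ref{dim}(a).

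For the lower bound, first let $\alpha\in(\alpha_-,\alpha_+)$, $\beta=\beta(\alpha)$ and $t=P(\beta)$. For $\varepsilon,\tau>0$ and $g\notin G(\alpha,\varepsilon)$ we have Chernoff's bound
\[w_{\beta,t}(g)\le w_{\beta-\tau,\,t+\tau(\alpha+\varepsilon)}(g)+w_{\beta+\tau,\,t-\tau(\alpha-\varepsilon)}(g).\]
Since $P(\beta\mp\tau)=t\pm\tau\alpha+o(\tau)$, the right-hand side is summable over $G$ for small $\tau$. But $Z(\beta,t)=\infty$ by Lemma~\ref{eigen}. Hence the sum of $w_{\beta,t}$ over $G(\alpha,\varepsilon)$ diverges for every $\varepsilon$, and in particular $\alpha\in\mathscr D_0$. If $0\le s<\sigma(\alpha)=\beta+t/\alpha$, then $\ee^{-sd(g)}\ge w_{\beta,t}(g)$ on $G(\alpha,\varepsilon)$ for small $\varepsilon$, and so $\alpha\in\mathscr D_s$.

The sets $\mathscr D_s$ are closed and $\sigma$ is continuous, so both conclusions extend to $\alpha=\alpha_\pm$. By Proposition~\ref{dim}(b), $\mathscr H(\alpha)\ne\emptyset$ and $b(\alpha)\ge\sigma(\alpha)$ for all $\alpha\in[\alpha_-,\alpha_+]$. This proves the claim. For other $\alpha$ the level set is empty by the definition of $\alpha_\pm$.

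Finally, put $\alpha_G=-P'(\delta_G)$. Then $\alpha_G=\alpha_-=0$ if $G$ has a parabolic element, and $0<\alpha_-<\alpha_G<\alpha_+$ otherwise. In both cases $b(\alpha_G)=\delta_G$. For $\alpha\in(\alpha_-,\alpha_+)$, the number $P(\beta(\alpha))$ has the sign of $\alpha-\alpha_G$, so \eqref{sigma} gives the monotonicity statements. As $\alpha\nearrow\alpha_+$ we have $\beta(\alpha)\to-\infty$ and $P(\beta(\alpha))\to+\infty$, so $b'(\alpha)\to-\infty$. If $G$ has no parabolic element and $\alpha\searrow\alpha_-$, then $\beta(\alpha)\to+\infty$ and $P(\beta(\alpha))\to-\infty$, so $b'(\alpha)\to+\infty$. This proves (a).\qed

\appendix
\section{Proof of Lemma~\ref{nonarith}}\label{app}

We work in the upper half-plane, with matrices in ${\rm SL}_2(\mathbb R)$. By (G1) we may assume that $G$ contains $a={\rm diag}(\mu,\mu^{-1})$ with $\mu>1$, and a hyperbolic element fixing neither $0$ nor $\infty$. A high power $c=(c_{ij})$ of the latter has no zero entry, and we may assume $c_{11}>0$. For large $n$ the element
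\[a^nca^n=\begin{pmatrix}\mu^{2n}c_{11}&c_{12}\\c_{21}&\mu^{-2n}c_{22}\end{pmatrix}\]
is hyperbolic. Its axis differs from the axis of $a$ and converges to it as $n\to\infty$. Since the walls are locally finite, this axis is not a wall for large $n$. It then meets a tile, so $a^nca^n$ has a conjugate whose axis meets $R$.

It remains to show that the lengths $\ell_n=\ell(a^nca^n)$ cannot lie in $\alpha\mathbb Z$ for all large $n$. We have
\[\ee^{\ell_n/2}+\ee^{-\ell_n/2}=\mu^{2n}c_{11}+\mu^{-2n}c_{22}.\]
Hence $\mu^{-2n}\ee^{\ell_n/2}\to c_{11}$ and $\ell_{n+1}-\ell_n\to4\log\mu$. If these differences lay in the discrete set $\alpha\mathbb Z$, they would eventually equal their limit. Then $\ee^{\ell_n/2}=\mu^{2n}c_{11}$ for large $n$, and the last display gives $c_{11}c_{22}=1$. This means $c_{12}c_{21}=0$, a contradiction.\qed

\end{document}
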